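\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\title{Billiards and the exact regularity of solutions to fractional diffusion, advection, reaction equations in convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem in a convex polygon for fractional diffusion, advection, reaction equations of order $1<\alpha<2$ in which the diffusion acts along finitely many directions. Although the equation is elliptic, its solution carries singularities along billiard trajectories. For the standard model, with two-sided fractional derivatives in the two coordinate directions, we prove that these singularities start at the vertices and weaken by exactly $1+\alpha$ derivatives at each reflection. This gives the local Sobolev exponent of every positive solution with a smooth nonnegative source, at every point of every convex polygon. For more directions the same formula is a lower bound, and it is exact under a uniqueness condition on the trajectory. One consequence is that a solution with constant data can fail to be $C^\infty$ on every open subset of the domain. For the standard model in a polygon with no side parallel to an axis, this happens precisely when a rotation number is irrational. An example is the $1\times\sqrt2$ rectangle turned through $45^\circ$.
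\end{abstract}

\section{Introduction}

The subject of this paper is the regularity, at each point of a bounded, open, convex polygon $\Omega\subset\R^2$, of the solution of
\begin{align}
Pu:=\cL u+\bb\cdot\nabla u+cu&=f\quad\text{in }\Omega,\label{prob}\\
u&=0\quad\text{in }\R^2\setminus\Omega.\label{bc}
\end{align}
Here $\bb,c,f$ are real and belong to $C^\infty(\overline\Omega)$, $1<\alpha<2$, and $\cL=\cL_0+\cL_1+\dots+\cL_m$ with
\begin{equation}\label{defL}
\cL_j=-d_j\big(r_jD^\alpha_{e_j}+(1-r_j)D^\alpha_{-e_j}\big)\quad(1\le j\le m),\qquad
\cL_0=-\int_{|e|=1}d_0(e)D^\alpha_e\,de .
\end{equation}
We assume that $m\ge2$, that $e_1,\dots,e_m$ are pairwise nonparallel unit vectors, that $d_j>0$ and $0<r_j<1$, and that $d_0\ge0$ is smooth and possibly zero. The directional fractional derivative is
\[
D_e^\alpha v(\bx)=\frac{(e\cdot\nabla)^2}{\Gamma(2-\alpha)}\int_0^\infty t^{1-\alpha}v(\bx-te)\,dt .
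\]

Operators of this form model anomalous transport in anisotropic media \cite{MBB}. The case $m=2$, $d_0=0$, with $e_1,e_2$ the coordinate directions, is the usual two dimensional model in numerical work; see for example \cite{MST}. It includes the operator $(-\partial_1^2)^{\alpha/2}+(-\partial_2^2)^{\alpha/2}$ of the cylindrical stable process. Ervin and Roop \cite{ER} gave the variational theory of \eqref{prob},\eqref{bc}.

On an interval the regularity of the solution was analyzed by Ervin, Heuer and Roop \cite{EHR}, by Hao, Lin and Zhang \cite{HLZ}, and, with variable advection and reaction, by Ervin \cite{E}. There every limitation comes from the two endpoints, and smooth data give a solution that is smooth inside the interval. Interior smoothness persists in higher dimensions if the kernel of $\cL$ is smooth off the origin.

Much less is known when the kernel is concentrated on lines, as in \eqref{defL}. The leading behavior at a sufficiently regular boundary is described in \cite{RS,DRSV,GR}. The closest earlier work is that of Ros-Oton and Valdinoci \cite{RV}. For symmetric stable operators they proved that the solution in a convex domain belongs to $C_{\rm loc}^{1+3\alpha/2-\eps}$. They also gave a nonconvex example in which a boundary singularity travels into the domain along a tangent line. They asked whether there is a higher regularity theory in convex domains, and in particular whether smooth data give smooth solutions.

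We give such a theory for convex polygons. Let
\[
s_u(p):=\sup\{s: u\in H^s\text{ in some neighborhood of }p\},\qquad p\in\Omega .
\]
Consider the paths that start at a vertex $V$, move through $\Omega$ parallel to the vectors $e_j$, turn only on $\partial\Omega$, and reach $p$ after $n$ legs. Our main result, Theorem \ref{main}, concerns the formula
\begin{equation}\label{formula}
s_u(p)=\min_{\text{paths to }p}\Big\{\kappa(V)+\tfrac12+n(1+\alpha)\Big\},
\end{equation}
where $\min\emptyset=\infty$ and $\kappa(V)\in[\alpha-1,\alpha)$ depends only on $\cL$ and the sector at $V$. The inequality $\ge$ holds for every solution. If $m=2$, $f\ge0$ and $0\le u\not\equiv0$, then equality holds at every point, whatever the polygon and the coefficients $\bb,c$. For $m\ge3$ we prove equality under a uniqueness condition on the minimizing path.

For $m=2$ the paths are trajectories of the chess billiard \cite{NT}, and they may be dense. The question of smoothness raised in \cite{RV} therefore has a strongly negative answer. The solution of
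\[
(-\partial_1^2)^{\alpha/2}u+(-\partial_2^2)^{\alpha/2}u=1
\]
in a $1\times\sqrt2$ rectangle turned through $45^\circ$ is not $C^\infty$ on any nonempty open subset of the rectangle. If the sides of the same rectangle are parallel to the axes, the solution is $C^\infty$ throughout.

The chess billiard is known to govern the Dirichlet problem for the wave equation \cite{J} and internal waves \cite{DWZ}, for which Li \cite{Li} showed that singularities propagate out of corners. Those stationary problems are hyperbolic, whereas \eqref{prob} is elliptic and has a maximum principle. Our proof uses several known tools: Wiener--Hopf factorization as in Eskin \cite{Es} and Grubb \cite{G}, blow-up and Liouville arguments in the manner of \cite{RS}, and a version of Tao's frequency envelopes \cite{T}. The number $\kappa(V)$ is the analogue of the cone exponent of Ba\~nuelos and Bogdan \cite{BB}. The two main new steps are a reflection law whose coefficient does not vanish (Theorem \ref{local}), and a proof that a vertex always emits a singularity of the expected strength (Theorem \ref{vertex}).

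Section \ref{s2} collects notation and maximum principles, and Section \ref{s3} introduces the function spaces. Sections \ref{s4} and \ref{s5} treat the solution away from the vertices and at a vertex. Formula \eqref{formula} is proved in Section \ref{s6}, and its consequences are drawn in Section \ref{s7}.

\section{Notation and preliminary properties}\label{s2}

We write $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$, $v_\pm=\max\{\pm v,0\}$, $B_R=\{|\bx|<R\}$, and $(\cdot,\cdot)$ for the $L^2$ duality. A \emph{cutoff} is a real function in $C_c^\infty(\R^2)$, and $\chi\prec\chi'$ means that $\chi'=1$ near $\supp\chi$. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. Extend $\bb,c,f$ to smooth functions of compact support.

For $j\ge1$,
\begin{equation}\label{kernel}
\cL_jv(\bx)=-\int_\R\big(v(\bx+te_j)-v(\bx)-te_j\cdot\nabla v(\bx)\big)k_j(t)\,dt,
\end{equation}
where $k_j$ is a positive multiple of $|t|^{-1-\alpha}$ on each half-line. The operator $\cL_0$ has the same form with a nonnegative kernel on $\R^2$, smooth off the origin and homogeneous of degree $-2-\alpha$. The symbol $a(\xi)$ of $\cL$ is $C^1$ and homogeneous of degree $\alpha$, with $a(-\xi)=\overline{a(\xi)}$ and $\operatorname{Re}a(\xi)\gtrsim|\xi|^\alpha$. If $Pv=f$, then
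\[
P_\lambda[v(\lambda\,\cdot)]=\lambda^\alpha f(\lambda\,\cdot),\qquad
P_\lambda:=\cL+\lambda^{\alpha-1}\bb(\lambda\,\cdot)\cdot\nabla+\lambda^\alpha c(\lambda\,\cdot).
\]

For a bounded convex open set $D$, let $\widetilde H(D)$ be the space of real functions in $H^{\alpha/2}(\R^2)$ that vanish outside $D$. A \emph{solution} of \eqref{prob},\eqref{bc} is a function $u\in\widetilde H(\Omega)$ satisfying \eqref{prob} in the sense of distributions. The letter $u$ always denotes such a solution. For $v\in\widetilde H(D)$,
\begin{equation}\label{coer}
(Pv,v)\ge c_0\|(-\Delta)^{\alpha/4}v\|_{L^2}^2+\int\big(c-\tfrac12\nabla\cdot\bb\big)v^2,\qquad c_0>0 .
\end{equation}
By Poincar\'e's inequality, $P$ is coercive on $\widetilde H(D)$ if $c-\frac12\nabla\cdot\bb\ge0$, or if either $D$ or the lower order coefficients are small.

We call a real function $v\in H^{\alpha/2}_{\rm loc}(\R^2)$ \emph{admissible} if $|v|\lesssim\jb{\bx}^\theta$ for some $\theta<\alpha$. Then $Pv$ is a well defined distribution.

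\begin{lemma}\label{maxp}
Let $D$ be convex and open.
\begin{enumerate}
\item[(a)] Let $D$ be bounded and $P$ coercive on $\widetilde H(D)$. If $v$ is admissible, $Pv\le0$ in $D$ and $v\le0$ outside $D$, then $v\le0$.
\item[(b)] If $v\ge0$ is admissible and continuous, and $Pv\ge0$ in $D$, then $v>0$ in $D$ or $v\equiv0$ in $D$.
\item[(c)] If $D$ is bounded, $v\in\widetilde H(D)$ and $Pv=f$ in $D$, then $\|v\|_{L^\infty}\le C(1+\|v\|_{L^2})$, where $C$ depends only on $\cL$ and on bounds for $\nabla\cdot\bb,c,f$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $v\in H^{\alpha/2}(\R^2)$. As $e^{-t\cL}$ preserves positivity,
\[
(\cL v_-,v_+)=\lim_{t\downarrow0}t^{-1}(v_--e^{-t\cL}v_-,v_+)\le0 .
\]
For a cutoff $\phi\ge0$, forward and backward difference quotients show that $(\partial_iv_-,\phi v_+)$ is both nonnegative and nonpositive. Here we used $\alpha/2\ge1/2$. Hence
\begin{equation}\label{sign}
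(Pv_-,v_+)\le0 .
\end{equation}
Inserting a cutoff and using the sign of the kernels extends \eqref{sign} to $v\in H^{\alpha/2}_{\rm loc}$ with admissible growth at infinity and with $v_+$ of compact support.

(a) By \eqref{sign}, $(Pv_+,v_+)\le(Pv,v_+)\le0$, so $v_+=0$.

(b) Let $p\in D$, and suppose $v(p')>0$ at some other point $p'$ of the line $p+\R e_j$. Choose a cutoff $0\le\phi_1\le v$, supported near $p'$ and positive there. Then $P\phi_1$ is bounded above by a negative constant on a small disc $U$ about $p$. Take $\phi_0\in C_c^\infty(U)$ with $\phi_0(p)>0$. For small $\eps$, part (a) gives $v\ge\phi_1+\eps\phi_0$, so $v(p)>0$. Using $j=1,2$ we conclude that the zero set of $v$ in $D$ is open as well as closed.

(c) Test the equation with $(v-k)_+$, $k\ge0$. By \eqref{coer} and \eqref{sign}, $\|(v-k)_+\|_{H^{\alpha/2}}^2\lesssim\int_{\{v>k\}}(1+v^2)$. For $M\ge1$ put $y_n=M^{-2}\|(v-M(2-2^{-n}))_+\|^2_{L^2}$. The Sobolev and Chebyshev inequalities give $y_{n+1}\lesssim16^ny_n^{1+\alpha/2}$. Thus $y_n\to0$ if $y_0$ is small, and then $v\le2M$. The same applies to $-v$.
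\end{proof}

\noindent\underline{Definition}: \textbf{Condition P.} We have $f\ge0$ in $\Omega$, $u\ge0$, and $u\not\equiv0$.

\smallskip
If $c-\frac12\nabla\cdot\bb\ge0$ and $0\le f\not\equiv0$ in $\Omega$, then the solution exists, is unique, and satisfies Condition P. Nonnegative eigenfunctions also satisfy it, once the eigenvalue is absorbed into $c$.

A \emph{chord} of direction $e_j$ is a nonempty set $\ell=\Omega\cap(p+\R e_j)$. By convexity, the line containing $\ell$ meets $\overline\Omega$ exactly in $\overline\ell$.

\section{Sobolev spaces adapted to a direction}\label{s3}

Put $\xi_j=\xi\cdot e_j$. When a direction $e_j$ is singled out, $(x,y)$ are Cartesian coordinates with $e_j=(1,0)$, and $\Pi v(y):=\int v(x,y)\,dx$.

\begin{definition}
For $s\in\R$, let $W_j^s$ be the space of $v$ such that $\jb\xi^s\jb{\xi_j}^N\hat v\in L^2$ for every $N$. Let $M_j^s$ be the space of $v$ such that $\jb\xi^s\jb{\xi_j}^{-N}\hat v\in L^2$ for some $N$. A family is \emph{bounded} if these norms are bounded for every $N$, respectively for some $N$. We say that $v$ is in a space \emph{at} $p$ if $\chi v$ belongs to it for some cutoff with $\chi(p)\neq0$.
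\end{definition}

Thus elements of $W_j^s$ are smooth along $e_j$ and of class $H^s$ across it, while elements of $M_j^s$ are of class $H^s$ after averaging along $e_j$. If $\tau=\xi\cdot e$ with $e$ a unit vector not parallel to $e_j$, then
\begin{equation}\label{trans}
\jb\tau\le\jb\xi\lesssim\jb\tau\jb{\xi_j}.
\end{equation}
Hence $\jb\xi^s$ may be replaced by $\jb\tau^s$ in both definitions, and
\begin{equation}\label{incl}
W_j^s\subset H^s\subset M_j^s,\qquad W_j^s\subset M_i^t\ \ (i\ne j,\ t\in\R),\qquad W_j^s\subset C^t\ \ (0\le t<s-\tfrac12).
\end{equation}
All Fourier weights in this paper change by at most a factor $C\jb{\xi-\xi'}^C$ between $\xi$ and $\xi'$. By Minkowski's inequality, an operator whose kernel in the Fourier variables is $O(\jb{\xi-\xi'}^{-N})$ for all $N$ is bounded on each of the corresponding spaces. Multiplication by a cutoff is such an operator.

For $v$ of compact support and $N\ge0$ put
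\[
[v]_{s,N}:=\sup_{\xi_j}\ \jb{\xi_j}^{-N}\big\|\Pi(e^{-ix\xi_j}v)\big\|_{H^s(\R)}.
\]

\begin{lemma}\label{spaces}
The following hold for distributions supported in a fixed compact set, and also for bounded families of them.
\begin{enumerate}
\item[(a)] $v\in M_j^s$ if and only if $[v]_{s,N}<\infty$ for some $N$. In that case $\Pi v\in H^s(\R)$.
\item[(b)] Let $X(y)$ be affine. Then $\delta(x-X(y))T(y)\in M_j^s$ if and only if $T\in H^s(\R)$. If $(x-X(y))v\in M_j^s$, then $v-\delta(x-X(y))\Pi v\in M_j^s$.
\item[(c)] $[v(R\,\cdot)]_{s,N}\le R^{s-3/2}[v]_{s,N}$ for $R\ge1$ and $s\ge0$.
\item[(d)] If $s>1/2$, $g\in W_j^s$ and $\chi$ is a cutoff, then $\chi\,g(\lambda\,\cdot)$, $0<\lambda\le1$, is bounded in $W_j^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Integration in $\xi_j$ gives one implication. For the other, write $v=\phi(x)v$ with $\phi\in C_c^\infty(\R)$ and apply the Cauchy--Schwarz inequality to the convolution with $\hat\phi$.

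(b) The shear $x\mapsto x-X(y)$ preserves $M_j^s$ and $\Pi$, so we may take $X=0$. The first claim is then immediate. Integrating $\partial_{\xi_j}\hat v$ from $0$ to $\xi_j$ gives $[v-\delta(x)\Pi v]_{s,N+1}\le[xv]_{s,N}$.

(c) The Fourier transform of $v(R\,\cdot)$ is $R^{-2}\hat v(\xi/R)$.

(d) Each $\partial_x^Ng(x,\cdot)$ is bounded in $H^s(\R)$, uniformly in $x$. For $T\in H^s(\R)$, split $T(\lambda\,\cdot)$ at frequency $1$. The low part is bounded with all its derivatives by $\|\hat T\|_{L^1}\lesssim\|T\|_{H^s}$. The high part has $H^s$ norm $\lesssim\lambda^{s-1/2}\|T\|_{H^s}$.
\end{proof}

For admissible $v$ and cutoffs $\chi\prec\chi'$ we have the identity
\begin{equation}\label{loc}
(1+\cL)(\chi v)=\chi Pv+\sum_{j=0}^mg_j+Q(\chi'v),
\end{equation}
where
\[
g_j=g_j[v]:=-\chi\cL_j\big((1-\chi')v\big),\qquad Q:=[\cL,\chi]+\chi(1-c-\bb\cdot\nabla).
\]
The Fourier kernel of $[\cL,\chi]$ is a multiple of $(a(\xi)-a(\xi'))\hat\chi(\xi-\xi')$, which is $O(\jb\xi^{\alpha-1}\jb{\xi-\xi'}^{-N})$. That of $Q$ is therefore $O(\jb\xi\jb{\xi-\xi'}^{-N})$.

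\begin{lemma}\label{far}
Let $1\le j\le m$.
\begin{enumerate}
\item[(a)] If $v$ is admissible, then $g_0\in C_c^\infty$ and $g_j\in W_j^0$. The bounds depend on $v$ only through its growth bound.
\item[(b)] If $v\in M_j^s$ is supported in a fixed compact set disjoint from $\supp\chi$, then $\chi\cL_jv\in W_j^s$, with corresponding bounds.
\item[(c)] If $v$ has compact support and is in $M_j^s$ at every point of $p+\R e_j$, then $g_j[v]\in W_j^s$ whenever $\chi$ is supported close enough to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), derivatives along $e_j$ fall on the kernel, and for $g_0$ all derivatives do. In (b), $k_j$ may be replaced by a function in $C_c^\infty(\R)$, whose Fourier transform decays rapidly in $\xi_j$. In (c), only the values of $v$ in a thin strip about the line matter, so a partition of unity reduces the claim to (b).
\end{proof}

\section{Regularity of the solution away from the vertices}\label{s4}

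\subsection{The problem in a half-plane}

Let $\HH=\{z>0\}$ be a half-plane with inner unit normal $\bn$. Let $\tau$ and $\zeta$ be the tangential and normal components of $\xi$. Let $J$ be the set of $j\ge1$ such that $e_j$ is not parallel to $\partial\HH$. For $j\in J$ we have $\xi_j=(\bn\cdot e_j)(\zeta-\omega_j\tau)$, with distinct real numbers $\omega_j$. Multiplication by $1_\HH$ corresponds to the Cauchy projection
\[
\mathcal CF(\zeta)=\frac1{2\pi i}\int\frac{F(\zeta')}{\zeta-\zeta'-i0}\,d\zeta'.
\]
Define $\gamma$ by $\arg a(\bn)=\pi(\gamma-\alpha/2)$ and $|\gamma-\alpha/2|<1/2$. Note that $\gamma>0$.

\begin{lemma}\label{WH}
There is a factorization $1+a=A_+A_-$ with $|A_+|\asymp\jb\xi^\gamma$, $|A_-|\asymp\jb\xi^{\alpha-\gamma}$, and
\begin{equation}\label{holdA}
\Big|\frac{A_\pm(\tau,\zeta)}{A_\pm(\tau,\zeta')}-1\Big|\lesssim\Big(\frac{|\zeta-\zeta'|}{\jb\tau}\Big)^{1/2}\quad\text{for }|\zeta|,|\zeta'|\lesssim\jb\tau,
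\end{equation}
which has the following property. If $v\in H^{\alpha/2}(\R^2)$ vanishes outside $\HH$, $g\in H^{-\alpha/2}(\R^2)$, and $(1+\cL)v=g$ in $\HH$, then $v=Gg$, where
\[
\widehat{Gg}:=A_+^{-1}\,\mathcal C\big(A_-^{-1}\hat g\big).
\]
\end{lemma}

\begin{proof}
Let $A_0=|a(\bn)|(\jb\tau+i\zeta)^\gamma(\jb\tau-i\zeta)^{\alpha-\gamma}$. Both $A_0$ and $1+a$ have real part $\gtrsim\jb\xi^\alpha$, and both equal $a(\zeta\bn)+O(\jb\tau\jb\xi^{\alpha-1})$. So $F=\log(1+a)-\log A_0$ satisfies $|F|\lesssim\jb\tau/\jb\xi$ and $|\partial_\zeta F|\lesssim1/\jb\xi$. As a function of $\zeta/\jb\tau$, it is bounded in $H^1(\R)$ uniformly in $\tau$. The same is true of $\mathcal CF$ and $F-\mathcal CF$, and $H^1(\R)\subset L^\infty\cap C^{1/2}$. Hence
\[
A_+=(\jb\tau+i\zeta)^\gamma e^{\mathcal CF},\qquad A_-=|a(\bn)|(\jb\tau-i\zeta)^{\alpha-\gamma}e^{F-\mathcal CF}
\]
satisfy the stated bounds.

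The functions $A_+^{\pm1}$ extend holomorphically to $\operatorname{Im}\zeta<0$, and $A_-^{\pm1}$ to $\operatorname{Im}\zeta>0$, with polynomial bounds. By the Paley--Wiener theorem, $A_+(D)v$ is supported in $z\ge0$, and $A_+(D)v-A_-^{-1}(D)g$ in $z\le0$. Both lie in $H^{\alpha/2-\gamma}$. As $|\alpha/2-\gamma|<1/2$, we may multiply by $1_\HH$, which gives $A_+(D)v=1_\HH A_-^{-1}(D)g$.
\end{proof}

The projection $\mathcal C$ turns a function concentrated near $\xi_j=0$ into one that decays only like $1/|\xi_j|$. The next spaces record this decay. Fix $0<\beta<1$ and $2\le\nu<\infty$ with $\beta<1-1/\nu$. For $j\in J$ define $Z_j^s$ and $Y^s$ by the norms
\[
\|v\|_{Z_j^s}=\big\|\jb\tau^{s-\gamma}\jb\xi^\gamma\jb{\xi_j}^\beta\hat v\big\|_{L^2_\tau(L^\nu_\zeta)},\qquad
\|v\|_{Y^s}=\big\|\jb\tau^s\jb\xi^{\alpha/2}\hat v\big\|_{L^2}.
\]

\begin{lemma}\label{mapG}
\begin{enumerate}
\item[(a)] $GQ$ maps $Z_j^s$ boundedly into $Z_j^{s+\alpha-1}$, and $Y^s$ into $Y^{s+\alpha-1}$.
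\item[(b)] Let $g\in W_j^s$ have compact support. If $j\in J$, then $Gg\in Z_j^{s+\alpha}$. If $j\notin J$, then $Gg\in Y^t$ for all $t$. The latter also holds for every $g\in\bigcap_tH^t$.
\item[(c)] For $i,j\in J$ with $i\ne j$ we have $Z_j^s\subset M_i^{s+\beta}$. For $i\in J$ we have $Z_i^s+Y^s\subset M_i^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hilbert transform is bounded on $L^\nu(w\,d\zeta)$ for every Muckenhoupt $A_\nu$ weight $w$ \cite{HMW}. The weight $\jb\zeta^t$ is of this class when $-1<t<\nu-1$. By translation and dilation, $\mathcal C$ is bounded on $L^\nu(\jb{\xi_j}^{\beta\nu}d\zeta)$ and on $L^2(\jb\xi^{\alpha-2\gamma}d\zeta)$, uniformly in $\tau$. The formula for $G$ therefore gives
\begin{equation}\label{Gbd}
\|Gg\|_E\lesssim\|\jb D^{-\alpha}g\|_E\qquad\text{for }E=Z_j^s,\ Y^s .
\end{equation}
Part (a) follows because $\jb D^{-1}Q$ is bounded on $E$ and $\jb\xi^{1-\alpha}\le\jb\tau^{1-\alpha}$.

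In (b), both $g$ and $zg$ lie in $W_j^s$. For $j\in J$, the embedding $H^1(\R)\subset L^\nu(\R)$ gives $\jb\tau^s\jb{\xi_j}^N\hat g\in L^2_\tau(L^\nu_\zeta)$ for all $N$. Now use \eqref{trans} and \eqref{Gbd}. For $j\notin J$ we have $\xi_j=\pm\tau$, and \eqref{Gbd} applies directly, as it does for $g\in\bigcap_tH^t$.

Part (c) follows from H\"older's inequality in $\zeta$, from \eqref{trans}, and from $\jb\tau\lesssim\jb{\xi_i}\jb{\xi_j}$.
\end{proof}

For distinct $i,j\in J$ define the \emph{reflection coefficient}
\[
R_{ij}(\tau)=\frac{1_{\{|\tau|>1\}}}{\sqrt{-1}\,(\omega_i-\omega_j)\,\tau\,A_+(\tau,\omega_i\tau)\,A_-(\tau,\omega_j\tau)} .
\]
By Lemma \ref{WH} it satisfies the two-sided bound
\begin{equation}\label{Rsize}
|R_{ij}(\tau)|\asymp|\tau|^{-1-\alpha}\quad\text{for }|\tau|>1 .
\end{equation}

\begin{lemma}\label{reflect}
Let $i,j\in J$ be distinct, and let $g\in W_j^s$ have compact support. Then $g|_{z=0}\in H^s(\R)$ and
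\[
Gg-\delta(z)\,R_{ij}(D)\big(g|_{z=0}\big)\in M_i^{s+\alpha+3/2}.
\]
\end{lemma}

\begin{proof}
Put $\rho(\tau)=\int\jb{\xi_j}|\hat g|\,d\zeta$. By the Cauchy--Schwarz inequality $\jb\tau^s\rho\in L^2$. The trace has Fourier transform $\frac1{2\pi}\int\hat g\,d\zeta$, so it lies in $H^s$.

For $l=i,j$ let $E_l=\{|\tau|>1,\ |\zeta-\omega_l\tau|<\frac13|\omega_i-\omega_j||\tau|\}$. Outside $E_l$ we have $\jb\xi\lesssim\jb{\xi_l}$. Both terms in the statement lie in some Sobolev space, so only $\xi\in E_i$ needs to be considered. The part of $\hat g$ outside $E_j$ is the transform of a function in $\bigcap_tH^t$, and may be discarded by Lemma \ref{mapG}. What remains of $\widehat{Gg}(\tau,\zeta)$ is
\[
\frac1{2\pi\sqrt{-1}}\int_{(\tau,\zeta')\in E_j}\frac{\hat g(\tau,\zeta')\,d\zeta'}{A_+(\tau,\zeta)A_-(\tau,\zeta')(\zeta-\zeta')},
\]
and here $|\zeta-\zeta'|\asymp|\tau|$. Replace $(\zeta,\zeta')$ in the denominator by $(\omega_i\tau,\omega_j\tau)$. This produces the stated main term, up to a rapidly decaying error. By \eqref{holdA}, the replacement costs at most $C\jb{\xi_i}\jb\tau^{-\alpha-3/2}\rho(\tau)$.
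\end{proof}

\subsection{The local regularity theorem}

We now also allow $\HH=\R^2$, with $J=\{1,\dots,m\}$. Put $\eps_0=\min\{\frac12,\alpha-1\}$.

\begin{theorem}\label{local}
Let $U$ be a disc. Let $v$ be admissible, with $Pv=f$ in $U\cap\HH$ and $v=0$ in $U\setminus\HH$. Suppose that $g_j[v]\in W_j^{s_j}$ for all $j\in J$ and all $\chi\prec\chi'$ in $C_c^\infty(U)$. Then the following hold for such cutoffs and for $i\in J$.
\begin{enumerate}
\item[(i)] $\chi v\in M_i^s$ if $s\le s_i+\alpha$ and $s<s_j+1+\alpha$ for all $j\in J\setminus\{i\}$.
\item[(ii)] If $\HH=\R^2$, then $\chi v\in\sum_{j\in J}W_j^{s_j+\alpha}+H^t$ for all $t$.
\item[(iii)] If $\HH$ is a half-plane, $s\le s_i+\alpha$, and $s<s_j+1+\alpha+\eps_0$ for all $j\in J\setminus\{i\}$, then
\[
\chi v-\delta(z)\sum_{j\in J\setminus\{i\}}R_{ij}(D)\big(g_j|_{z=0}\big)\in M_i^s .
\]
\end{enumerate}
For a family of problems the conclusions hold with uniform bounds, provided that $\bb,c,f$ are bounded in $C^\infty(U)$, the functions $v$ are bounded in $H^{\alpha/2}_{\rm loc}(U)$ and have a common growth bound, and the $g_j$ are bounded in $W_j^{s_j}$.
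\end{theorem}

\begin{proof}
Let $\HH=\R^2$ and apply $(1+\cL)^{-1}$ to \eqref{loc}. The operator $(1+\cL)^{-1}Q$ raises the index of $H^t$ and of $W_j^t$ by $\alpha-1$. So if (ii) holds for some $t$ and all cutoffs in $U$, then it holds for $t+\alpha-1$. It holds for $t=\alpha/2$, and hence for all $t$. Part (i) follows by \eqref{incl}.

Let $\HH$ be a half-plane. By \eqref{loc} and Lemma \ref{WH},
\begin{equation}\label{rep}
\chi v=\sum_{j\in J}Gg_j+GQ(\chi'v)+v_0,
\end{equation}
where $v_0\in\bigcap_tY^t$ by Lemmas \ref{far}(a) and \ref{mapG}(b). Starting from $Y^0=H^{\alpha/2}$, the same induction gives $\chi v\in\sum_{j\in J}Z_j^{s_j+\alpha}+Y^t$ for all $t$ and all cutoffs in $U$. Therefore
\[
GQ(\chi'v)\in\sum_{j\in J}Z_j^{s_j+2\alpha-1}+Y^t\qquad\text{for all }t .
\]
For $s$ as in (iii) and $\beta$ close to $1$, Lemma \ref{mapG}(c) places this term and $Gg_i$ in $M_i^s$. Applying Lemma \ref{reflect} to the other terms of \eqref{rep} proves (iii). Part (i) follows from (iii) and \eqref{Rsize}.

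Each conclusion was reached by applying finitely many bounded operators, which gives the uniformity.
\end{proof}

\noindent\textbf{Remark.} Let $p\in\overline\Omega$ not be a vertex. Near $p$, the set $\Omega$ coincides with some $\HH$, and $J$ lists the directions of the chords $\ell_j$ with $p\in\overline{\ell_j}$. If $u$ is in $M_j^{s_j}$ at every point of $\overline{\ell_j}$ for each $j\in J$, then Theorem \ref{local} applies to $u$ in a small disc about $p$. This follows from Lemmas \ref{maxp}(c) and \ref{far}(c), and will be used without further comment.

\section{Regularity of the solution at a vertex}\label{s5}

We need one estimate that holds up to the boundary of any convex set.

\begin{lemma}\label{holder}
Let $D$ be convex and open, $R\ge1$ and $\alpha-1\le\theta<\alpha$. Let $v$ be admissible, with $|v|\le\jb\bx^\theta$, $v=0$ outside $D$, and $Pv=f$ in $D\cap B_{4R}$. Then
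\[
\|v\|_{H^{\alpha/2}(B_R)}+\|v\|_{C^{\alpha-1}(B_R)}\le C,
\]
where $C$ depends only on $\cL,R,\theta$ and on $C^\infty(B_{4R})$ bounds for $\bb,c,f$.
\end{lemma}

\begin{proof}
Pair \eqref{loc} with $\chi v$. The $g_j$ are bounded, and $[\cL,\chi]$ maps $L^2$ into $H^{1-\alpha}\subset H^{-\alpha/2}$. Also $(\chi\bb\cdot\nabla v,\chi v)=-\frac12\int\nabla\cdot(\chi^2\bb)v^2$. This gives the $H^{\alpha/2}$ bound.

Let $p\in\partial D\cap B_{2R}$, and let $\{z>0\}\supset D$ be a supporting half-plane at $p$. Consider $\cL z_+^{\alpha-1}$ for $z>0$. Jumps that decrease $z$ contribute zero, since $z_+^{\alpha-1}$ is annihilated there by the left Riemann--Liouville derivative of order $\alpha$. Jumps that increase $z$ contribute a positive amount, by concavity. So $\cL z_+^{\alpha-1}\gtrsim1/z$, and $Pz_+^{\alpha-1}\ge1$ in $D\cap U$ for a small disc $U$ about $p$ of fixed radius.

Take $\phi\in C_c^\infty(U)$ with $0\le\phi\le1$ and $\phi=1$ near $p$. Lemma \ref{maxp}(a) in $D\cap U$ gives $|v|\le(1-\phi)\jb\bx^\theta+Cz_+^{\alpha-1}$. Hence
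\begin{equation}\label{barrier}
|v(\bx)|\lesssim|\bx-p|^{\alpha-1}+|\bx-p|^\theta .
\end{equation}
For $\bx_0\in D\cap B_R$ let $\rho=\min\{1,\operatorname{dist}(\bx_0,\partial D)\}$. By \eqref{barrier}, $\rho^{1-\alpha}v(\bx_0+\rho\,\cdot)$ is $O(\jb\bx^\theta)$, and it solves an equation with bounded data in $B_1$. Theorem \ref{local}(ii) with $s_j=0$ bounds it in $H^\alpha(B_{1/2})\subset C^{\alpha-1}(B_{1/2})$. This estimates $v(\bx)-v(\bx_0)$ for $|\bx-\bx_0|<\rho/2$, and \eqref{barrier} covers the other pairs of points.
\end{proof}

In particular $u$ is continuous, and Condition P implies $u>0$ in $\Omega$.

For the rest of this section $V$ is a vertex at which a chord ends. Take $V=0$, and let $K$ be the open sector that coincides with $\Omega$ near $0$. After renumbering, and replacing $e_1$ by $-e_1$ if necessary, we may assume that $e_1\in K$. The coordinates $(x,y)$ refer to $e_1$.

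\subsection{The order of vanishing}

\begin{definition}
Let $\ord v=\sup\{\theta:v=O(|\bx|^\theta)\text{ as }\bx\to0\}$. Let $h\in\widetilde H(K\cap B_1)$ solve $\cL h=1$ in $K\cap B_1$. The \emph{exponent of the vertex} is $\kappa=\kappa(V):=\ord h$.
\end{definition}

\begin{lemma}\label{PL}
We have $\alpha-1\le\kappa<\alpha$. If $v$ is admissible, $|v|\lesssim\jb\bx^\theta$ with $0\le\theta<\kappa$, $\cL v\le0$ in $K$, and $v\le0$ outside $K$, then $v\le0$.
\end{lemma}

\begin{proof}
Lemma \ref{holder} gives $\kappa\ge\alpha-1$. We first prove the second claim when $\theta<\min\{\kappa,\alpha\}$. For $R\ge1$, comparison in $K\cap B_1$ gives
\[
R^{-\theta}v(R\bx)\le C(1-\eta(2\bx))\jb\bx^\theta+C'h(\bx).
\]
For fixed $\bx$ and large $R$ this reads $v(\bx)\le C'R^\theta h(\bx/R)$, and the right side tends to $0$.

Now let $v=|\bx|^\theta\phi(\bx/|\bx|)$, where $1<\theta<\alpha$ and $\phi\ge0$ is smooth, supported in $K$, and positive at $e_1$. For $|\bx|=1$ and large $t$ we have $v(\bx+te_1)\gtrsim t^\theta$. So \eqref{kernel} gives $\cL v\le C-c_1/(\alpha-\theta)$ on the unit circle, with $C,c_1>0$ independent of $\theta$. For $\theta$ close to $\alpha$, homogeneity shows that $\cL v\le0$ in $K$. Since $v$ is positive somewhere, $\kappa\le\theta<\alpha$.
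\end{proof}

We shall rescale with a slowly varying normalization. Let $v$ be $u$ or $h$, with $v\not\equiv0$ in $B_1$. Let $\vartheta\le\ord v$ and $0<\vartheta-\eps<\vartheta+\eps<\alpha$. For integers $n\ge0$ put
\begin{equation}\label{env}
\mu_n=\max_{k\ge0}\ 2^{(k-n)\vartheta-\eps|k-n|}\|v\|_{L^\infty(B_{2^{-k}})},\qquad v_n=\mu_n^{-1}v(2^{-n}\,\cdot).
\end{equation}
The maximum exists because the terms tend to $0$ as $k\to\infty$. From the definition,
\begin{equation}\label{ratio}
2^{\vartheta-\eps}\le\mu_n/\mu_{n+1}\le2^{\vartheta+\eps},\qquad|v_n|\lesssim\jb\bx^{\vartheta+\eps}.
\end{equation}

\begin{lemma}\label{blow}
The sequence $v_n$ is bounded in $H^{\alpha/2}_{\rm loc}\cap C^{\alpha-1}_{\rm loc}$. If $\vartheta=\ord v$, a subsequence converges locally uniformly to an admissible $v_\infty\not\equiv0$. This limit satisfies $\cL v_\infty=0$ in $K$, $v_\infty=0$ outside $K$, and $|v_\infty|\lesssim\jb\bx^{\vartheta+\eps}$.
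\end{lemma}

\begin{proof}
Since $2^{-n\alpha}/\mu_n\to0$, the source and the lower order coefficients in the equation for $v_n$ tend to $0$ in $C^\infty$. The bounds follow from Lemma \ref{holder}. Every limit has the stated properties, by \eqref{ratio} and dominated convergence, except that it might vanish.

If the maximum defining $\mu_n$ is attained at $k$, then \eqref{ratio} gives $\mu_k=\|v\|_{L^\infty(B_{2^{-k}})}$, that is, $\sup_{B_1}|v_k|=1$. If only finitely many $k$ arose in this way, then $\mu_n\lesssim2^{-n(\vartheta+\eps)}$, and so $\ord v\ge\vartheta+\eps$. Thus infinitely many do when $\vartheta=\ord v$, and we take the limit along them.
\end{proof}

\begin{lemma}\label{order}
We have $\ord u\ge\kappa$, with equality under Condition P.
\end{lemma}

\begin{proof}
We know that $\ord u\ge\alpha-1$. If $\ord u<\kappa$, Lemma \ref{blow} gives a nonzero $u_\infty$ with growth exponent less than $\kappa$. This contradicts Lemma \ref{PL}, applied to $\pm u_\infty$.

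Assume Condition P. Since $e_1\in K$, there is a rectangle $\Lambda=[x_0,x_0+1]\times[-2,2]\subset K\setminus\overline{B_1}$. By \eqref{kernel} there is a cutoff $0\le\phi\le1$, supported in $\Lambda$, with $\cL\phi\le-c_1<0$ in $B_1$. For small $\lambda$ let $I(\lambda)=\min_{\lambda\Lambda}u>0$, and let $h^\lambda\in\widetilde H(K\cap B_1)$ solve $P_\lambda h^\lambda=1$ in $K\cap B_1$. Comparison gives
\begin{equation}\label{iter}
u(\lambda\,\cdot)\ge I(\lambda)\,(\phi+c_1h^\lambda).
\end{equation}
As $\lambda\to0$, $h^\lambda\to h$ in $H^{\alpha/2}$ by coercivity. The convergence is uniform by Lemmas \ref{maxp}(c) and \ref{holder}.

Let $\theta>\kappa$. Apply Lemma \ref{blow} to $h$, with $\vartheta=\kappa$ and $\kappa+\eps<\theta$. The limit is positive in $K$ by Lemma \ref{maxp}(b), and $\mu_n\gtrsim2^{-n(\kappa+\eps)}$. So there is $\rho\in(0,1)$ with $c_1\min_{\rho\Lambda}h>\rho^\theta$. By \eqref{iter}, $I(\rho\lambda)\ge\rho^\theta I(\lambda)$ for all small $\lambda$. Iterating gives $\ord u\le\theta$.
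\end{proof}

\subsection{The singularity emitted along a chord}

\begin{theorem}\label{vertex}
\begin{enumerate}
\item[(i)] $u$ is in $M_1^s$ at $0$ for every $s<\kappa+\frac32$.
\item[(ii)] $xu$ is in $M_1^s$ at $0$ for every $s<\alpha+\frac32$.
\item[(iii)] Under Condition P, $u$ is not in $M_1^s$ at $0$ for any $s>\kappa+\frac32$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $u\not\equiv0$ in $B_1$. Define $\mu_n$ and $u_n$ by \eqref{env}, with $\vartheta=\kappa$ and $\eps$ small. Let $w_n=(\eta-\eta(2\,\cdot))u_n$, which is supported in $\frac12\le|\bx|\le2$. Boundedness of a sequence refers to large $n$, and the cutoffs in $g_j[u_n]$ are supported in $B_4$.

\smallskip
\underline{Step 1}: \emph{Summation over scales.} Suppose that $w_n$ is bounded in $M_j^s$, where $s\ge0$. We claim:
\begin{enumerate}
\item[(A)] $\eta u_n$ is bounded in $M_j^s$ if $s<\kappa-\eps+\frac32$, and $x\eta u_n$ is bounded in $M_j^s$ if $s<\kappa-\eps+\frac52$.
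\item[(B)] If $\frac12<s\le\frac32$ and $u$ is in $M_j^s$ at every point of $\R e_j$, then $g_j[u_n]$ is bounded in $W_j^s$.
\end{enumerate}
We have
\[
\eta u_n=\sum_{k\ge n}\frac{\mu_k}{\mu_n}\,w_k(2^{k-n}\,\cdot).
\]
By \eqref{ratio} and Lemma \ref{spaces}(c), the $k$-th term has $[\,\cdot\,]_{s,N}\lesssim2^{(k-n)(s-3/2-\kappa+\eps)}$. Multiplication by $x$ gains a further factor $2^{n-k}$. This proves (A).

For (B), fix a large $n_0$, put $u^*=(1-\eta(2^{n_0}\,\cdot))u$, and write
\[
u_n=\eta(\cdot/16)\,u_n+\sum_{n_0\le k\le n-5}\frac{\mu_k}{\mu_n}\,w_k(2^{k-n}\,\cdot)+\mu_n^{-1}u^*(2^{-n}\,\cdot).
\]
The first term is bounded in $M_j^s$ by (A) for $u_{n-4}$, so Lemma \ref{far}(b) controls its contribution to $g_j[u_n]$. The $k$-th term contributes
\[
-\frac{\mu_k}{\mu_n}\,2^{(k-n)\alpha}\,\chi\cdot\big(\eta(8\,\cdot)\cL_jw_k\big)(2^{k-n}\,\cdot).
\]
By Lemmas \ref{far}(b) and \ref{spaces}(d), this is $O(2^{-(n-k)(\alpha-\kappa-\eps)})$ in $W_j^s$, which is summable. The last term is treated in the same way, since $\cL_ju^*$ is in $W_j^s$ at $0$ by Lemma \ref{far}(c). This proves (B).

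\smallskip
\underline{Step 2}: \emph{Proof of (i) and (ii).} The $w_n$ are bounded in $H^{\alpha/2}$, and $u\in H^{\alpha/2}$. By (B), $g_j[u_n]$ is bounded in $W_j^{\alpha/2}$ for every $j\ge1$. The vector $e_1$ is parallel to neither side of $K$. Cover the annulus by small discs and apply Theorem \ref{local}(i) in each. As $\frac32<\frac\alpha2+\alpha$, the sequence $w_n$ is bounded in $M_1^{3/2}$. By (A), $u$ is in $M_1^{3/2}$ at $0$.

The same argument applies at the other end of the chord if that point is a vertex. At the remaining points of the closed chord, Theorem \ref{local}(i) gives the same conclusion directly. So (B) now shows that
\begin{equation}\label{g1}
g_1[u_n]\text{ is bounded in }W_1^{3/2}.
\end{equation}
Apply Theorem \ref{local}(i) again, with $s_1=\frac32$ and $s_j=\frac\alpha2>\frac12$ for $j\neq1$. It follows that $w_n$ is bounded in $M_1^{\alpha+3/2}$. Since $\alpha-1\le\kappa<\alpha$ and $\eps$ is arbitrary, (A) gives (i) and (ii).

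\smallskip
\underline{Step 3}: \emph{Consequences of too much regularity.} Assume Condition P, and suppose that $u$ is in $M_1^s$ at $0$ for some $s\in(\kappa+\frac32,\alpha+\frac32)$. Choose
\[
\eps<\min\{\alpha-1,\ s-\kappa-\tfrac32,\ \alpha+\tfrac32-s\}.
\]
For large $n$, $T_n:=\Pi(\eta u_n)$ lies in $H^s(\R)$, and $T_n=\Pi w_n+\frac{\mu_{n+1}}{2\mu_n}T_{n+1}(2\,\cdot)$. In the homogeneous Sobolev seminorm this gives
\[
|T_{n+1}|_{\dot H^s}\le2^{\kappa+\eps+3/2-s}\big(|T_n|_{\dot H^s}+C\big).
\]
The factor is less than $1$, so $T_n$ is bounded in $H^s$. By (A), $x\eta u_n$ is bounded in $M_1^s$. By Lemma \ref{spaces}(b), so is $\eta u_n$.

Let $\chi\prec\chi'=\eta$. Then $\chi\cL u_n=\chi\cL(\eta u_n)-\sum_jg_j[u_n]$ is bounded in $M_1^{s-\alpha}$, by \eqref{g1}, Lemma \ref{far}(a) and \eqref{incl}. Hence $\Pi(\chi\cL u_n)$ is bounded in $C^\varrho(\R)$, where $\varrho=s-\alpha-\frac12\in(0,1)$.

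Let $u_\infty$ be the limit given by Lemmas \ref{blow} and \ref{order}. It is positive in $K$ by Lemma \ref{maxp}(b). For $R=2^l$ we have $u_n(R\,\cdot)=(\mu_{n-l}/\mu_n)u_{n-l}$. Passing to the limit,
\begin{equation}\label{limit}
\|u_\infty(R\,\cdot)\|_{C^{\alpha-1}(B_1)}+\big\|\Pi\big(\chi\cL[u_\infty(R\,\cdot)]\big)\big\|_{C^\varrho}\lesssim R^{\kappa+\eps}.
\end{equation}
Put $\Phi_R=\Pi(\chi(\cdot/R)\cL u_\infty)$. The second function in \eqref{limit} equals $R^{\alpha-1}\Phi_R(R\,\cdot)$. Therefore
\begin{equation}\label{flux}
\sup_y|\Phi_R(y+1)-\Phi_R(y)|\lesssim R^{\kappa+\eps+3/2-s}\longrightarrow0\qquad(R\to\infty).
\end{equation}

\smallskip
\underline{Step 4}: \emph{The contradiction.} Let $\bt=(t_1,1)$ lie on the upper side of $K$, and put $w=u_\infty(\cdot+\bt)-u_\infty$. Since $K+\bt\subset K$, we have $\cL w=0$ in $K$, and clearly $w\ge0$ outside $K$. By \eqref{limit}, $|w|\lesssim\jb\bx^{\kappa+\eps-(\alpha-1)}$. Lemma \ref{PL} gives $w\ge0$ everywhere. On the lower side of $K$, away from $0$, we have $w>0$. By continuity and Lemma \ref{maxp}(b), $w>0$ in $K$.

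On $\{y>0\}\setminus K$ we have $w=0$. We claim that $\cL w\le0$ in all of $\{y>0\}$. For smooth $v$ and smooth convex Lipschitz $F$, the kernel representation gives $\cL F(v)\le F'(v)\cL v$. Mollification then shows that $\cL(w-\lambda)_+\le0$ in $K$ for each $\lambda>0$. Near any other point of $\{y>0\}$ the nonnegative function $(w-\lambda)_+$ vanishes, so the inequality holds there as well. Letting $\lambda\to0$ proves the claim.

Thus $-\cL w$ is a nonnegative measure on the strip $\{0<y<1\}$. It is not zero, because at points of the strip outside $\overline K$,
\[
-\cL w(\bx)\ge\int_0^\infty w(\bx+te_1)k_1(t)\,dt>0 .
\]
Take $\chi=\phi(x-t_1y)\phi(y)$, where $\phi\ge0$ has small support and equals $1$ near $0$. For large $R$ we have $\chi((\bx+\bt)/R)=\chi(\bx/R)$ on the strip. Hence
\[
\Phi_R(y+1)-\Phi_R(y)=\Pi\big(\chi(\cdot/R)\cL w\big)(y)\qquad(0<y<1).
\]
Now \eqref{flux} forces $\cL w=0$ on the strip. This contradiction proves (iii).
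\end{proof}

\section{Regularity of the solution in the polygon}\label{s6}

\begin{definition}
A \emph{path} is a sequence $p_0,\dots,p_n$, $n\ge1$, such that $p_0$ is a vertex, $p_1,\dots,p_{n-1}\in\partial\Omega$, and each \emph{leg} $(p_{k-1},p_k)$ is a nonempty open segment contained in a chord. Its \emph{cost} is
\[
\kappa(p_0)+\tfrac12+n(1+\alpha).
\]
For $p\in\Omega$, let $S(p)$ be the least cost of a path with $p_n=p$. If there is no such path, $S(p)=\infty$.
\end{definition}

\begin{theorem}\label{main}
Let $u$ be a solution of \eqref{prob},\eqref{bc}, and let $p\in\Omega$.
\begin{enumerate}
\item[(i)] We have $s_u(p)\ge S(p)$. Moreover, for each $0\le s<S(p)-\frac12$, $u$ is of class $C^s$ near $p$.
\item[(ii)] Assume Condition P. If $m=2$, then
\[
s_u(p)=S(p).
\]
If $m\ge3$, the same holds provided that some cheapest path to $p$ shares its last leg with no other cheapest path to $p$.
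\end{enumerate}
\end{theorem}

\begin{proof}
For a chord $\ell$, let $\sigma(\ell)+\alpha$ be the least cost of a path whose last leg lies in $\ell$. Then $S(p)=\alpha+\min_{\ell\ni p}\sigma(\ell)$. Adding a leg to a path, or changing its last leg, gives the first of the inequalities
\begin{align}
\sigma(\ell')&\le\sigma(\ell)+1+\alpha&&\text{if $\ell$ and $\ell'$ share an endpoint},\label{lip}\\
\sigma(\ell)&\le\kappa(V)+\tfrac32<\alpha+\tfrac32&&\text{if $\ell$ ends at a vertex $V$}.\label{start}
\end{align}
The second comes from a path with one leg.

\smallskip
\underline{Step 1}: \emph{Proof of (i).} Consider the statement that, for each chord $\ell$, of direction $e_j$ say, $u$ is in $M_j^s$ at every point of $\overline\ell$ for all $s<\min\{\sigma(\ell),t\}$. It is true for $t=0$. If it is true for $t$, then it is true for $t+\alpha$. At a vertex this follows from Theorem \ref{vertex}(i) and \eqref{start}, and at any other point from Theorem \ref{local}(i) and \eqref{lip}. Hence
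\begin{equation}\label{upper}
u\text{ is in $M_j^s$ at every point of $\overline\ell$, for all }s<\sigma(\ell).
\end{equation}
Part (i) follows from Theorem \ref{local}(ii) and \eqref{incl}.

\smallskip
\underline{Step 2}: \emph{The leading singularity sits at the ends of a chord.} Let $\ell$ have direction $e_j$ and $\sigma(\ell)<\infty$. Choose the coordinates so that $\ell\subset\{y=0\}$. For an endpoint $q$ that is not a vertex, let $x=X_q(y)$ be the line containing the side through $q$. For a vertex $q$, let $X_q$ be the constant equal to its $x$-coordinate.

In both cases $(x-X_q(y))u$ is in $M_j^s$ at $q$ for some $s>\sigma(\ell)$. At a vertex this is Theorem \ref{vertex}(ii) together with \eqref{start}. Otherwise apply Theorem \ref{local}(iii), with exponent $\sigma(\ell)-\eps$ for $\ell$ and $\sigma(\ell)-1-\alpha-\eps$ for the other chords at $q$, where $0<\eps<\eps_0$. These exponents are allowed by \eqref{upper} and \eqref{lip}. Multiplication by $z$ then removes the term containing $\delta(z)$.

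At the points of $\ell$ itself, Theorem \ref{local}(ii) shows that $u$ is in $M_j^s$ for all $s<\sigma(\ell)+\alpha$. Let $T_q=\Pi(\chi_qu)$, where $\chi_q$ has small support and equals $1$ near $q$. By Lemma \ref{spaces}(b), there is $s^*>\sigma(\ell)$ such that
\begin{equation}\label{struct}
u-\sum_q\delta(x-X_q(y))\,T_q(y)\quad\text{is in $M_j^{s^*}$ at every point of }\{y=0\},
\end{equation}
where the sum is over the two endpoints. Call $q$ a \emph{source} of $\ell$ if $u$ is not in $M_j^s$ at $q$ for any $s>\sigma(\ell)$. By \eqref{struct}, this means that $T_q$ is not in $H^s$ at $0$ for any $s>\sigma(\ell)$.

\smallskip
\underline{Step 3}: \emph{Sources propagate along a cheapest path.} To prove (ii) we may assume $S(p)<\infty$. Let $p_0,\dots,p_n=p$ be a cheapest path, with the uniqueness property if $m\ge3$. Let $\ell_k$ be the chord containing its $k$-th leg. Minimality and \eqref{lip} give
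\[
\sigma(\ell_k)=\kappa(p_0)+\tfrac32+(k-1)(1+\alpha).
\]
By \eqref{start}, none of $p_1,\dots,p_{n-1}$ is a vertex. Moreover, for $1\le k<n$,
\begin{equation}\label{strict}
\sigma(\ell')>\sigma(\ell_k)\quad\text{for every chord $\ell'\ne\ell_k$ ending at }p_k .
\end{equation}
For $m=2$ the only such chord is $\ell_{k+1}$, so \eqref{strict} holds. For $m\ge3$, suppose it fails. Take a path realizing $\sigma(\ell')$ whose last leg is all of $\ell'$, and stop it at $p_k$. Continue with $p_{k+1},\dots,p_n$. The result is either cheaper than our path, or a different path with the same cost and last leg. Both are excluded.

We show by induction that $p_{k-1}$ is a source of $\ell_k$. For $k=1$ this is Theorem \ref{vertex}(iii). Assume it for some $k<n$. Write $q=p_{k-1}$ and $\sigma=\sigma(\ell_k)$, and let $e_j$ and $e_i$ be the directions of $\ell_k$ and $\ell_{k+1}$.

By \eqref{upper}, \eqref{strict} and Theorem \ref{local}(i), $u$ is in $M_j^s$ at $p_k$ for some $s>\sigma$. After decreasing $s^*$, we may therefore drop the term of $p_k$ from \eqref{struct}. Let $\chi\prec\chi'$ be any cutoffs supported close enough to $p_k$, with $\chi(p_k)\ne0$. Lemma \ref{far}(c) gives
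\[
g_j[u]-\chi\,k_j(X_q(y)-x)\,T_q(y)\in W_j^{s^*}.
\]
The coefficient of $T_q$ is smooth and nonzero at $p_k$, and $y$ is an affine coordinate on the side $\{z=0\}$ through $p_k$. Hence $g_j|_{z=0}\notin H^s$ for every $s>\sigma$. By \eqref{strict}, the traces of the other $g_l$, $l\in J$, do lie in $H^s$ for some $s>\sigma$.

Apply Theorem \ref{local}(iii) with $s_j=\sigma-\eps$, $s_i=\sigma+1+\alpha-\eps$, and $s_l>\sigma$ for the remaining $l$, where $0<\eps<\eps_0$. We obtain
\[
\chi u-\delta(z)R_{ij}(D)\big(g_j|_{z=0}\big)\in M_i^s\qquad\text{for some }s>\sigma+1+\alpha .
\]
By the lower bound in \eqref{Rsize}, $\chi u\notin M_i^s$ for every $s>\sigma+1+\alpha=\sigma(\ell_{k+1})$. Thus $p_k$ is a source of $\ell_{k+1}$.

\smallskip
\underline{Step 4}: \emph{A source is visible at $p$.} Let $\ell=\ell_n$ have direction $e_j$. Suppose that $u$ is in $H^{s+\alpha}$ near $p$ for some $s\in(\sigma(\ell),s^*)$. Take $\chi\prec\chi'$ supported close to $p$, with $\chi\ge0$ and $\chi(p)>0$. By \eqref{loc}, $\sum_lg_l\in H^s$. By Lemma \ref{far}(a) and \eqref{incl}, it follows that $g_j\in M_j^s$. Then \eqref{struct} and Lemma \ref{far}(c) give
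\[
v:=\chi\sum_qk_j(X_q(y)-x)\,T_q(y)\in M_j^s .
\]
So $\Pi v$ and $\Pi(xv)$ belong to $H^s(\R)$. These two functions are obtained from the two $T_q$ by a smooth $2\times2$ matrix. The matrix is invertible at $y=0$, because the ratio of the two positive functions $k_j(X_q(0)-x)$ is strictly monotone along $\ell$. Hence both $T_q$ are in $H^s$ at $0$, which contradicts Step 3. Therefore $s_u(p)\le\sigma(\ell)+\alpha=S(p)$.
\end{proof}

\noindent\textbf{Remark.} When $m\ge3$, singularities of equal strength can arrive at a boundary point along two chords, and their reflections into a third chord might cancel. The hypothesis in (ii) excludes this situation. We do not determine $s_u(p)$ when it fails.

\section{Smooth and nowhere smooth solutions}\label{s7}

The first consequence holds for any number of directions.

\begin{corollary}
Under Condition P, $u\in C^\infty(\Omega)$ if and only if no chord ends at a vertex.
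\end{corollary}

\begin{proof}
If no chord ends at a vertex, then $S\equiv\infty$. Otherwise let $p$ lie on such a chord. Since $0<\kappa<\alpha$, every cheapest path to $p$ has one leg, and so is determined by that leg. Theorem \ref{main}(ii) gives $s_u(p)<\infty$.
\end{proof}

Call $u$ \emph{nowhere smooth} if it is not $C^\infty$ on any nonempty open subset of its domain. If no side of $\Omega$ is parallel to $e_j$, let $\iota_j:\partial\Omega\to\partial\Omega$ exchange the endpoints of each chord of direction $e_j$ and fix the two remaining points. For $m=2$, the \emph{chess billiard map} $\iota_2\iota_1$ is an orientation preserving, piecewise linear homeomorphism of $\partial\Omega$; see \cite{NT}.

\begin{corollary}\label{dich}
Let $m=2$ and assume Condition P. The singular support of $u$ in $\Omega$ is the closure in $\Omega$ of the union of all paths. If no side of $\Omega$ is parallel to $e_1$ or $e_2$, there are two cases.
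\begin{enumerate}
\item[(i)] If the rotation number of $\iota_2\iota_1$ is irrational, then $u$ is nowhere smooth.
\item[(ii)] If it is rational, then $u$ is $C^\infty$ outside a relatively closed set covered by countably many chords.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem \ref{main}. Let $O$ be the orbit of the set of vertices under the group generated by $\iota_1$ and $\iota_2$. It is a finite union of orbits of $\iota_2\iota_1$. The chords used by paths are exactly those with an endpoint in $O$.

By Denjoy's theorem in the form given in \cite[Chapter VI]{H}, a piecewise linear circle homeomorphism with irrational rotation number is topologically conjugate to a rotation. In case (i), therefore, $O$ is dense in $\partial\Omega$, and these chords are dense in $\Omega$.

In case (ii), some power of $\iota_2\iota_1$ has a fixed point. Every orbit of that power converges in both time directions, so $\overline O$ is countable. The singular support lies in the union of the chords with an endpoint in $\overline O$.
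\end{proof}

\begin{corollary}
Let $1<\alpha<2$, and let $\Omega$ be a rectangle with side lengths $l_1,l_2$ whose sides make an angle of $45^\circ$ with the axes. Let $u$ solve
\[
(-\partial_1^2)^{\alpha/2}u+(-\partial_2^2)^{\alpha/2}u=1\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega .
\]
If $l_1/l_2$ is rational, then $u$ is $C^\infty$ off finitely many chords. If $l_1/l_2$ is irrational, then $u$ is nowhere smooth. In that case, for every $d\ge2$, the first Dirichlet eigenfunction of $\sum_{j=1}^d(-\partial_j^2)^{\alpha/2}$ in the box $\Omega\times(0,1)^{d-2}$ is also nowhere smooth.
\end{corollary}

\begin{proof}
The paths follow the ordinary billiard trajectories that leave the corners along the bisectors. Unfolding the rectangle turns each trajectory into a line of slope $1$ on the torus $\R^2/(2l_1\mathbb Z\times2l_2\mathbb Z)$. This line is closed if $l_1/l_2$ is rational, and dense otherwise. Now apply the first assertion of Corollary \ref{dich}.

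The first eigenfunction in $\Omega$ is nonnegative, so it satisfies Condition P with $f=0$ and constant $c$. The first eigenfunction in the box is its product with the positive first eigenfunctions of the $d-2$ intervals.
\end{proof}

\noindent\textbf{Remarks.}

1. A nowhere smooth solution still has $s_u(p)=\infty$ off countably many chords. At such a point, the neighborhood on which $u$ belongs to $H^s$ shrinks to $p$ as $s\to\infty$. Nowhere smoothness need not be stable under perturbation: for the square, the rotation number is rational for an open dense set of pairs of directions \cite{NT}.

2. The interior singularities cannot be removed by factoring out a weight that is smooth and positive in $\Omega$, which is how the leading endpoint singularity is treated in one dimension \cite{EHR,E}. They can, however, be located in advance. For $m=2$ and a polygon with $N$ vertices, $u$ is locally in $H^s$ outside at most $2Ns/(1+\alpha)$ chords. These chords do not depend on $\bb$, $c$ or $f$, so a mesh can be aligned with them before the problem is solved.

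\end{document}
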